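\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F_2}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\id}{id}

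\begin{document}
\title{4-manifolds with a given boundary and arbitrary fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway and Kasprowski proved that, for certain fundamental groups, intersection forms and relative $k$-invariants decide whether an identification of the boundaries of two $4$-manifolds extends to a homotopy equivalence. We treat every finitely presented group and every boundary. There is exactly one further obstruction. We compute the group in which it lies from the centralisers of involutions, and we show that the values it takes on manifolds with a common boundary form the kernel of an explicit surgery homomorphism. This gives a necessary and sufficient condition on a group for the theorem of Conway and Kasprowski to hold. We list the abelian groups that satisfy it. For example, the theorem holds for $\Z\times(\Z/2)^3$ and fails for $\Z^3\times\Z/2$ and for $\Z/4\times(\Z/2)^2$.
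\end{abstract}
\maketitle

\section{Introduction}

Simply-connected $4$-manifolds with a given boundary were classified by Boyer~\cite{Boy}, and Conway and Powell~\cite{CP} obtained an analogue for infinite cyclic fundamental group. Conway and Kasprowski~\cite{CK} then gave a homotopy classification for finite abelian groups on two generators, finite dihedral groups, surface groups, solvable Baumslag--Solitar groups and torsion-free $3$-manifold groups. Their method requires the group to be finite or of cohomological dimension at most three, and the boundary to carry the fundamental group.

This article removes these restrictions. We find the complete obstruction for all groups (Theorems~\ref{thm:obs} and~\ref{thm:K}), characterise the groups for which it vanishes on manifolds (Theorems~\ref{thm:main}--\ref{thm:abelian}), and pass to arbitrary boundaries (Theorem~\ref{thm:arcs}). Manifolds are topological, compact and oriented, and $4$-manifolds are connected.

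\subsection{The complete obstruction}

We say that $X$ has \emph{ribbon boundary} if $\partial X$ is nonempty and connected and $\pi_1(\partial X)\to\pi_1(X)$ is onto. Let $X_0$ and $X_1$ be $4$-manifolds, or $4$-dimensional Poincar\'e pairs, with ribbon boundary. A degree one homotopy equivalence $h\colon\partial X_0\to\partial X_1$ is \emph{admissible} if it descends to an isomorphism $\pi_1(X_0)\cong\pi_1(X_1)=:\pi$. This is necessary for $h$ to extend to a homotopy equivalence. Put $\Lambda=\Z[\pi]$.

A \emph{compatible triple} $(F,G,h)$ consists of $h$ and isomorphisms
\[F\colon H_2(X_0;\Lambda)\to H_2(X_1;\Lambda),\qquad G\colon H_2(X_0,\partial X_0;\Lambda)\to H_2(X_1,\partial X_1;\Lambda)\]
that preserve the relative intersection forms $\lambda^\partial$ and, together with $h_*$, commute with the exact sequences of the pairs. It is \emph{$k$-invariant preserving} if $F_*k_{X_0,\partial X_0}=h^*k_{X_1,\partial X_1}$. For the groups listed above, \cite[Theorem~1.1]{CK} states that if $H_1(\partial X_1;\Lambda)^*=0$, then every such triple is induced by a homotopy equivalence extending $h$. The following notion replaces triples when nothing is assumed about $H_1(\partial X_1;\Lambda)$.

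\begin{definition}
Let $h$ be admissible and put $U=X_0\cup_h-X_1$. A \emph{matching} for $h$ is a submodule $N\subset\pi_2(U)$ on which the equivariant intersection form $\lambda_U$ vanishes, and such that $\pi_2(X_i)\to\pi_2(U)/N$ is an isomorphism for $i=0,1$. A homotopy equivalence $f\colon X_0\to X_1$ extending $h$ \emph{induces} $N$ if $N$ is the kernel of $(f\cup\id)_*\colon\pi_2(U)\to\pi_2(X_1)$.
\end{definition}

Section~\ref{sec:obs} associates an abelian group $K(\pi)$ to every finitely presented group $\pi$.

\begin{theorem}\label{thm:obs}
Let $X_0$ and $X_1$ have ribbon boundary and let $h$ be admissible.
\begin{enumerate}
\item Each matching $N$ has an invariant $\tau(N)\in K(\pi)$, which vanishes if and only if $N$ is induced by a homotopy equivalence.
\item The map $h$ extends to a homotopy equivalence if and only if it has a matching $N$ with $\tau(N)=0$.
\item If $H_1(\partial X_1;\Lambda)^*=0$, then matchings correspond bijectively to $k$-invariant preserving compatible triples. A homotopy equivalence induces a matching exactly when it induces the corresponding triple.
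\end{enumerate}
\end{theorem}

For an involution $t\in\pi$, meaning an element of order two, write $\pi^t$ for its centraliser and $e_i(t)$ for the generator of $H_i(\langle t\rangle;\F)$. The multiplication maps $\pi^t\times\langle t\rangle\to\pi$ define homomorphisms
\[m_j\colon\bigoplus_{[t]}H_j(\pi^t;\F)\to H_{j+4}(\pi;\F),\qquad (x_t)\mapsto\sum_{[t]}x_t\cdot e_4(t),\]
where $[t]$ runs over the conjugacy classes of involutions.

\begin{theorem}\label{thm:K}
For every finitely presented group $\pi$ there is an exact sequence, with $\iota$ natural in $\pi$,
\[\bigoplus_{[t]}H_2(\pi^t;\F)\xrightarrow{m_2}H_6(\pi;\F)\xrightarrow{\ \iota\ }K(\pi)\to\bigoplus_{[t]}H_1(\pi^t;\F)\xrightarrow{m_1}H_5(\pi;\F).\]
If $X$ has ribbon boundary and fundamental group $\pi$, then $K(\pi)$ is the torsion subgroup of $\Z\otimes_\Lambda\Gamma(\pi_2(X))$.
\end{theorem}

Thus the theorem of Conway and Kasprowski holds whenever $K(\pi)=0$. This covers all groups of cohomological dimension at most five and the fundamental groups of all closed oriented $3$-manifolds, with or without torsion. The condition is also closed under free products (Proposition~\ref{prop:examples}).

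\subsection{The values of the obstruction on manifolds}

Every element of $K(\pi)$ is the obstruction of a matching between Poincar\'e pairs (Remark~\ref{rem:PD}). For manifolds there is a constraint. Let $I(\pi)\subset L_4^h(\Lambda)$ be the subgroup of surgery obstructions of degree one normal maps between closed $4$-manifolds. We show that every element of $K(\pi)$ is a sum of Whitehead products $\sum_i[a_i,b_i]$ in a spin $4$-manifold with ribbon boundary. If $\lambda$ is the intersection form of that manifold, we set
\begin{equation}\label{eq:sigma}
\sigma_\pi\Big(\sum_i[a_i,b_i]\Big)=\left[\begin{pmatrix}\lambda(a_i,a_j)&\delta_{ij}+\lambda(a_i,b_j)\\ \delta_{ij}+\lambda(b_i,a_j)&\lambda(b_i,b_j)\end{pmatrix}\right]\in L_4^h(\Lambda)/I(\pi).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\pi$ be finitely presented. Formula~\eqref{eq:sigma} defines a homomorphism $\sigma_\pi\colon K(\pi)\to L_4^h(\Lambda)/I(\pi)$ that is natural in $\pi$. Let $X_0,X_1$ range over the $4$-manifolds with ribbon boundary and fundamental group $\pi$, and let $h$ range over the admissible homeomorphisms. Then the set of obstructions $\tau(N)$ that occur is exactly $\ker\sigma_\pi$, and the following are equivalent.
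\begin{enumerate}
\item The homomorphism $\sigma_\pi$ is injective.
\item Every matching is induced by a homotopy equivalence.
\item Whenever $H_1(\partial X_1;\Lambda)^*=0$, every $k$-invariant preserving compatible triple is induced by a homotopy equivalence.
\end{enumerate}
If $\pi$ is good in the sense of Freedman, then they are also equivalent to the following.
\begin{enumerate}
\item[(4)] Whenever $H_1(\partial X_1;\Lambda)^*=0$ and a $k$-invariant preserving compatible triple exists, $h$ extends to some homotopy equivalence.
\end{enumerate}
\end{theorem}

We say that $\pi$ has the \emph{extension property} if $\sigma_\pi$ is injective. Let $\kappa\colon H_6(\pi;\F)\to L_4^h(\Lambda)/I(\pi)$ be the codimension six Arf component of the assembly map; it is recalled in Section~\ref{sec:assembly}.

\begin{theorem}\label{thm:kappa}
We have $\sigma_\pi\circ\iota=\kappa$ for every finitely presented group $\pi$. In particular, a group without involutions has the extension property if and only if $\kappa$ is injective.
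\end{theorem}

For torsion-free groups, the extension property is therefore equivalent to a part of the integral Novikov conjecture. In the presence of involutions it fails already for small groups.

\begin{theorem}\label{thm:abelian}
Let $\pi=\Z^n\times P\times O$, where $P$ is a finite abelian $2$-group and $O$ is abelian of odd order. Then $\pi$ has the extension property if and only if one of the following holds:
\begin{itemize}
\item $P$ is trivial;
\item $P$ is cyclic and $n\le2$;
\item $P$ has rank two or $P\cong(\Z/2)^3$, and $n\le1$.
\end{itemize}
For every other such $\pi$ there are $4$-manifolds with fundamental group $\pi$ and common ribbon boundary $Y$, with $H_1(Y;\Lambda)^*=0$, that admit a $k$-invariant preserving compatible triple $(F,G,\id_Y)$ and are not homotopy equivalent rel.~$Y$.
\end{theorem}

\subsection{Arbitrary boundaries}

Let $X_0$ and $X_1$ be any $4$-manifolds with nonempty, possibly disconnected, boundary, and let $h\colon\partial X_0\to\partial X_1$ be an orientation-preserving homeomorphism. Fix a finite system $\alpha$ of disjoint framed proper arcs in $X_1$ whose exterior has ribbon boundary. Such systems exist, and removing them does not change the fundamental group. A system $\beta$ of framed arcs in $X_0$ whose ends correspond to those of $\alpha$ under $h$ determines a homeomorphism $h_\beta$ between the boundaries of the two exteriors.

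\begin{theorem}\label{thm:arcs}
The homeomorphism $h$ extends to a homotopy equivalence if and only if, for some $\beta$ whose exterior has ribbon boundary, $h_\beta$ is admissible and has a matching $N$ with $\tau(N)=0$. If $\pi_1(X_1)$ has the extension property, then the condition $\tau(N)=0$ can be dropped.
\end{theorem}

\begin{remark}
Comparing fundamental classes in the Postnikov $2$-type, and altering them by elements of a $\Gamma$-group, goes back to Hambleton and Kreck~\cite{HK}; see also~\cite{BB,HKPR}. The relative version is due to~\cite{CK}, and Theorem~\ref{thm:obs} is a short step from it. Pavlov~\cite[Theorem~1.3]{Pav} realises the analogous kernel by closed Poincar\'e complexes for arbitrary groups. Kasprowski, Powell and Ruppik~\cite{KPR} show that the torsion vanishes for finite abelian groups on two generators, and ask about closed manifolds when more generators are needed. The main new steps here are the computation of $K(\pi)$ and the passage from Poincar\'e pairs to manifolds.

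We do not evaluate $\sigma_\pi$ for every group; in particular, we do not decide whether it vanishes for all finite groups. Our counterexamples are topological and are not claimed to be smoothable.
\end{remark}

\subsection*{Organisation}
Section~\ref{sec:obs} defines $\tau$ and Section~\ref{sec:K} computes $K(\pi)$. Sections~\ref{sec:surgery} and~\ref{sec:assembly} prove Theorems~\ref{thm:main} and~\ref{thm:kappa}. Section~\ref{sec:groups} treats particular groups, and Section~\ref{sec:arcs} proves Theorem~\ref{thm:arcs}.

\subsection*{Conventions}
Poincar\'e pairs are as in~\cite[Definition~2.1]{CK}. Unadorned tensor products are over $\Z$ and carry the diagonal action. For a $\Lambda$-module $V$ we write $V_\pi=\Z\otimes_\Lambda V$ and $V^*=\Hom_\Lambda(V,\Lambda)$. For $A$ free abelian, Whitehead's group $\Gamma(A)$ is the group of symmetric tensors in $A\otimes A$, and $[a,b]=a\otimes b+b\otimes a$. The reduced diagonal identifies $H_4(K(A,2))$ with $\Gamma(A)$~\cite{Whi}.

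\section{The obstruction associated to a matching}\label{sec:obs}

This section defines $K(\pi)$ and proves Theorem~\ref{thm:obs}.

\subsection{The group $K(\pi)$}

A \emph{partial resolution} is a complex $P_2\to P_1\to P_0$ of finitely generated projective $\Lambda$-modules with $H_0=\Z$ and $H_1=0$. Write $A=H_2\subset P_2$ and define
\[K(\pi)=\ker\big(\Gamma(A)_\pi\to(P_2\otimes P_2)_\pi\big).\]

\begin{lemma}
The group $K(\pi)$ is independent of the partial resolution up to canonical isomorphism, and it is a functor of $\pi$.
\end{lemma}
\begin{proof}
A homomorphism $\pi\to\pi'$ is covered by an augmentation preserving chain map of partial resolutions. It suffices to show that the induced map on $K$ is independent of this chain map. Two choices induce maps $f,f+s\colon A\to A'$, where $s$ extends equivariantly to $P_2\to A'$. If $T$ denotes the flip, then
\[\Gamma(f+s)=\Gamma(f)+\Gamma(s)+(1+T)(f\otimes s).\]
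On coinvariants, the last two terms factor through $\Gamma(P_2)_\pi$ and $(A\otimes P_2)_\pi$. Both groups inject into $(P_2\otimes P_2)_\pi$. For the first, reduce to $P_2$ free and use the bases given by orbits; for the second, use flatness. Hence both terms vanish on $K(\pi)$.
\end{proof}

Let $(X,Y)$ be a $4$-dimensional Poincar\'e pair with ribbon boundary. By duality, $H^k(X;V)=0$ for $k\ge3$ and all modules $V$. So the chain complex of $\wt X$ is equivalent to a partial resolution with $A=\pi_2(X)$.

\begin{lemma}\label{lem:H4}
Let $X\to B$ be the Postnikov $2$-type. Then $H_4(B)\cong H_4(B,X)\cong\Gamma(A)_\pi$. A class $\xi\in H_4(B)$ lies in $K(\pi)$ if and only if $-\cap\xi\colon H^2(B;\Lambda)\to H_2(B;\Lambda)$ is zero.
\end{lemma}
\begin{proof}
Both $X$ and $\wt X$ have no homology above degree two, and $(B,X)$ is $3$-connected. Therefore $H_4(B)\cong H_4(B,X)\cong H_4(\wt B,\wt X)_\pi\cong H_4(\wt B)_\pi=\Gamma(A)_\pi$. The group $H^2(B;\Lambda)=H^2(X;\Lambda)$ is a quotient of $P_2^*$. For $u\in P_2^*$, naturality for maps $\CP^2\to B$ gives $u\cap(a\otimes a)=\ol{u(a)}a$. So $-\cap\xi$ is given by the image of $\xi$ in $(P_2\otimes P_2)_\pi=\Hom_\Lambda(P_2^*,P_2)$.
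\end{proof}

\subsection{Proof of Theorem~\ref{thm:obs}}

\begin{notation}\label{not:xi}
Using a mapping cylinder, assume that $\partial X_0=\partial X_1=Y$ and $h=\id$. Put $A_i=\pi_2(X_i)$. Suppose that $B$ is a $2$-type and that $c_i\colon X_i\to B$ are $3$-connected maps which agree on $Y$. Set $c=c_0\cup c_1\colon U\to B$ and
\[\xi(c_0,c_1)=c_*[U]\in H_4(B)\cong\Gamma(A_1)_\pi.\]
The injection $H_4(B)\to H_4(B,Y)$ sends this class to $(c_0)_*[X_0]-(c_1)_*[X_1]$. In particular, $\xi(c_0,c_1)+\xi(c_1,c_2)=\xi(c_0,c_2)$ for three such maps.
\end{notation}

\begin{lemma}\label{lem:matching}
Let $N=\ker(c_*\colon\pi_2(U)\to\pi_2(B))$ and $\xi=\xi(c_0,c_1)$.
\begin{enumerate}
\item The module $N$ is a matching if and only if $\xi\in K(\pi)$.
\item If $\xi=0$, then $N$ is induced by a homotopy equivalence $X_0\to X_1$ rel.~$Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The module $N$ is complementary to both $A_0$ and $A_1$. Hence the surjection
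\[\rho\colon\pi_2(U)\to H_2(U,X_0;\Lambda)\cong H_2(X_1,Y;\Lambda)\]
restricts to an isomorphism on $N$. It also restricts to an isomorphism on $N'=c^*H^2(B;\Lambda)\cap[U]$, because $c_1^*$ is an isomorphism on $H^2$. Naturality gives $\lambda_U(N',N)=0$ and $c_*N'=H^2(B;\Lambda)\cap\xi$. By Lemma~\ref{lem:H4}, we have $\xi\in K(\pi)$ if and only if $N'\subset N$.

If $N'\subset N$, then $N'=N$, so $N$ is isotropic. Conversely, let $N$ be isotropic, and write an element of $N'$ as $n+a$ with $n\in N$ and $a\in A_1$. Then $\lambda_U(a,N)=0$, so $a$ pairs trivially with $\rho(N)\cong H^2(X_1;\Lambda)$. As $A_1\subset P_2$, this forces $a=0$.

(2) This is the argument of~\cite[Proposition~4.3]{CK}. The only obstruction to compressing $c_0$ into $X_1$ rel.~$Y$ lies in
\[H^4(X_0,Y;\pi_4(B,X_1))\cong\pi_4(B,X_1)_\pi\cong H_4(B,X_1).\]
It corresponds to $(c_0)_*[X_0]$, which is the image of $\xi$. So there is a map $f$ with $c_1f\simeq c_0$ rel.~$Y$. It is an isomorphism on $\pi_1$ and $\pi_2$, and hence a homotopy equivalence, since the universal covers have no higher homology. It induces $N$ because $c\simeq c_1\circ(f\cup\id)$.
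\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
Given a matching $N$, attach cells to $U$ to kill $N$ and then all homotopy groups above degree two. The inclusions $c_i$ of the $X_i$ into the resulting space $B$ are $3$-connected. Define $\tau(N)=\xi(c_0,c_1)$, which lies in $K(\pi)$ by Lemma~\ref{lem:matching}. The space $B$ is unique up to equivalence under $U$. So any maps as in Notation~\ref{not:xi} with $\ker c_*=N$ compute $\tau(N)$.

If $f$ is a homotopy equivalence extending $h$, take $c_0=c_1f$. Then $c$ factors through $X_1$ and $H_4(X_1)=0$. Hence $f$ induces a matching with $\tau=0$. Together with Lemma~\ref{lem:matching}(2), this proves (1) and (2).

For (3), assume $H_1(Y;\Lambda)^*=0$. By~\cite[Theorems~2.9 and~6.2, Remark~2.10]{CK}, the $k$-invariant preserving compatible triples are exactly those in which $F$ and $G$ are given by $(c_1)_*^{-1}(c_0)_*$, for maps $c_0,c_1$ with vanishing primary obstruction. By~\cite[Proposition~4.8]{CK}, this vanishing means that the form $(u,v)\mapsto\langle v,u\cap\xi\rangle$ on $H^2(B;\Lambda)$ descends to $H^2(Y;\Lambda)\cong H_1(Y;\Lambda)$. That module carries no nonzero form, so the condition is equivalent to $\xi\in K(\pi)$. Matchings therefore map onto the set of these triples.

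The cokernel of $A_0\oplus A_1\to\pi_2(U)$ is $H_1(Y;\Lambda)$, which has no nonzero map to $A_1\subset P_2$. So $F$ determines $c_*$, and hence $N$. This proves bijectivity. The last assertion follows because the matching induced by $f$ corresponds to the triple induced by $f$.
\end{proof}

\section{The computation of $K(\pi)$}\label{sec:K}

This section proves Theorem~\ref{thm:K} by studying the symmetric square of the universal cover of a $2$-complex. Functors are applied degreewise to simplicial modules, following Dold and Puppe~\cite{DP}.

\begin{notation}
Let $Z$ be a finite simplicial subset of the $2$-skeleton of the nerve of $\pi$ with $\pi_1(Z)=\pi$. Every finite subset of that skeleton lies in such a $Z$, so constructions that are natural in $Z$ are natural in $\pi$. Let $C=\Z[\wt Z]$ be the simplicial module of chains, with augmentation $\eps\colon C\to\Z$ and $\ol C=\ker\eps$. The only homology of $\ol C$ is $A=\pi_2(Z)$, in degree two.

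We write $\HH_n(D)=H_n(\pi;D)$ for hyperhomology. It equals $H_n(D_\pi)$ if $D$ is degreewise free. Finally, put $\Sk^2V=(V\otimes V)/\langle x\otimes y+y\otimes x\rangle$.
\end{notation}

\begin{lemma}\label{lem:derived}
The simplicial groups $\Sym^2\ol C$ and $\Sk^2\ol C$ have homology only in degree four. The norm $xy\mapsto x\otimes y+y\otimes x$ identifies $H_4(\Sym^2\ol C)$ with $\Gamma(A)\subset A\otimes A=H_4(\ol C\otimes\ol C)$.
\end{lemma}
\begin{proof}
We may forget the action and replace $\ol C$ by a sum of copies of the reduced chains of $S^2$. Cross terms are tensor products, so it suffices to treat one copy. Under the flip $T$, the space $S^2\wedge S^2$ has a fixed cell $u_2$ and free orbits of cells $u_3,u_4$, with $du_3=u_2$ and $du_4=u_3-Tu_3$. Setting $T=1$ gives the complex $\Z\xrightarrow0\Z\xrightarrow1\Z$, and the norm sends $u_4$ to the fundamental cycle $u_4+Tu_4$. Setting $T=-1$ gives the acyclic complex $\Z\xrightarrow2\Z\to\Z/2$.
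\end{proof}

For an involution $t$, let $Z_t=\wt Z/\pi^t$. This is a $2$-complex with fundamental group $\pi^t$.

\begin{lemma}\label{lem:product}
For $\Z[\langle t\rangle]$-modules $V$ there is a natural isomorphism
\[H_*(\pi^t;C\otimes_{\Z[\langle t\rangle]}V)\cong H_*(Z_t\times\RP^\infty;V).\]
For $V=\F$, the map to $H_*(\pi^t;\F)$ induced by $\eps$ corresponds to the map induced by multiplication $\pi^t\times\langle t\rangle\to\pi^t$.
\end{lemma}
\begin{proof}
The right side is the hyperhomology of $\pi^t\times\langle t\rangle$ with coefficients in the external tensor product $C\otimes V$. The kernel of multiplication is generated by $(t,t)$. Over this subgroup $C\otimes V$ is degreewise induced, with coinvariants $C\otimes_{\Z[\langle t\rangle]}V$. Both claims follow.
\end{proof}

Put $C_\pm=C/(1\mp t)C$. These correspond to the trivial module $V=\Z$ and the sign module $V=\Z^-$. There are exact sequences
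\begin{equation}\label{eq:pm}
0\to C_+\xrightarrow{1+t}C\to C_-\to0,\qquad 0\to C_-\xrightarrow{1-t}C\to C_+\to0.
\end{equation}
By the K\"unneth theorem, $H_4(\pi^t;C_+)=H_1(Z_t)\otimes H_3(\RP^\infty)=H_1(\pi^t;\F)$.

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Let $C'=\eps^{-1}(2\Z)$ and $p(xy)=\eps(x)y+\eps(y)x$. Splitting $C=\ol C\oplus\Z$ as an abelian group in each degree shows that
\[0\to\Sym^2\ol C\to\Sym^2C\xrightarrow{p}C'\to0\]
is exact. Since $C/C'=\F$ and $\HH_n(C)=H_n(Z)=0$ for $n\ge3$, we have $\HH_n(C')\cong H_{n+1}(\pi;\F)$ for $n\ge3$. Lemma~\ref{lem:derived} now gives a natural exact sequence
\begin{equation}\label{eq:long}
\HH_5(\Sym^2C)\to H_6(\pi;\F)\xrightarrow{\iota}\Gamma(A)_\pi\to\HH_4(\Sym^2C)\to H_5(\pi;\F).
\end{equation}

The module $\Sym^2C$ has a basis of unordered pairs of simplices. The pairs with nontrivial stabiliser are those of the form $\{x,tx\}$ with $t$ an involution. They span a simplicial submodule
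\[\Sigma\cong\bigoplus_{[t]}\Ind_{\pi^t}^\pi C_+,\qquad\text{and}\qquad\HH_4(\Sigma)=\bigoplus_{[t]}H_1(\pi^t;\F).\]
The normalised complex of $\Sym^2C/\Sigma$ is free over $\Lambda$ and has dimension at most four. Hence $\HH_5(\Sigma)\cong\HH_5(\Sym^2C)$, and $\HH_4(\Sigma)$ is the torsion subgroup of $\HH_4(\Sym^2C)$.

This torsion subgroup is also the kernel of the norm map to $\HH_4(C\otimes C)\subset(P_2\otimes P_2)_\pi$, where $P_*$ is the normalised complex of $C$. Indeed the target is torsion-free, and the norm followed by the projection to $\Sym^2C$ is multiplication by two. So $K(\pi)$ is the preimage of $\HH_4(\Sigma)$ in~\eqref{eq:long}.

It remains to identify the maps $H_n(\pi^t;C_+)\to H_{n+1}(\pi;\F)$ for $n=4,5$. The first sequence in~\eqref{eq:pm} maps to $0\to C'\to C\to\F\to0$ by $p$, the identity and $\eps$. Its connecting map $H_{n+1}(\pi^t;C_-)\to H_n(\pi^t;C_+)$ is an isomorphism in these degrees. By Lemma~\ref{lem:product}, the maps in question thus become
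\[H_{n+1}(Z_t\times\RP^\infty;\Z^-)\to H_{n+1}(Z_t\times\RP^\infty;\F)\to H_{n+1}(\pi;\F).\]
The twisted cellular complex of $\RP^\infty$ has $de_{2i+1}=2e_{2i}$ and $de_{2i}=0$. For $n=4$ we therefore obtain $x\mapsto x\cdot e_4$, which is $m_1$.

For $n=5$ the image is spanned by $e_6$ and by the classes $x\cdot e_4+\beta x\cdot e_5$, where $x\in H_2(\pi^t;\F)$ and $\beta$ is the Bockstein. In the Pontryagin ring of $\langle t\rangle$ we have $e_6=e_2e_4$ and $e_5=e_1e_4$. The map $x\mapsto x+\beta x\cdot e_1$ is an automorphism of $H_2(\pi^t;\F)$: it is its own inverse, since $\beta x\cdot e_1$ is represented by a torus. So the image is $H_2(\pi^t;\F)\cdot e_4$, and the exact sequence follows.

In particular $4K(\pi)=0$. As $\Gamma(A)_\pi/K(\pi)$ is torsion-free for every partial resolution, the last sentence of the theorem follows too.
\end{proof}

The surgery constructions below rely on the following consequence.

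\begin{proposition}\label{prop:whitehead}
For every partial resolution, each $\xi\in K(\pi)$ has the form $\sum_i[a_i,b_i]$ with $a_i,b_i\in A$.
\end{proposition}
\begin{proof}
By functoriality it suffices to treat the chain complex of $\wt Z$. Let $E$ be the kernel of $\eps\otimes\eps\colon\Sk^2C\to\F$. There are exact sequences
\begin{equation}\label{eq:two}
0\to{\textstyle\bigwedge^2}C\to C\otimes C\to\Sym^2C\to0,\qquad 0\to\ol C/2\xrightarrow{y\mapsto y\otimes y}E\to{\textstyle\bigwedge^2}C\to0.
\end{equation}
Their connecting maps compose to a map $v\colon\HH_4(\Sym^2C)\to\HH_2(\ol C/2)$. The same sequences for $\ol C$, with $\Sk^2\ol C$ in place of $E$, map to these. Since $\HH_3(\Sk^2\ol C)=0$, the class $\xi$ lifts to $\HH_4(\ol C\otimes\ol C)=(A\otimes A)_\pi$ if and only if $v$ kills its image $(x_t)\in\HH_4(\Sigma)$. Such a lift is what we need.

The second sequence of~\eqref{eq:pm} maps to the first of~\eqref{eq:two}, by sending a simplex $x$ to $x\wedge tx$, $x\otimes tx$ and $x\cdot tx$. Its connecting map takes $x_t$ to the product of $x_t$ with the generator of $H_2(\RP^\infty;\Z^-)$. Next, $x\mapsto x\otimes tx$ lifts $C_-\to\bigwedge^2C$ to a map $\ell\colon C_-\to\Sk^2C$ with $(\eps\otimes\eps)\ell=\eps$. Using $(x,y)\mapsto\ell(x)+y\otimes y$, the pullback to $C_-$ of the second extension in~\eqref{eq:two} is identified with the pullback along $\eps$ of
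\[0\to\ol C/2\to C/2\to\F\to0.\]
Let $\partial\colon H_3(\pi;\F)\to\HH_2(\ol C/2)$ be the connecting map of this last sequence. We have shown that $v((x_t))=\partial\sum x_t\cdot e_2(t)$.

The dual Steenrod square $Sq^2_*$ sends $x_t\cdot e_4(t)$ to $x_t\cdot e_2(t)$, because $x_t$ is represented by a circle. Hence $v((x_t))=\partial Sq^2_*m_1((x_t))$, which is zero by Theorem~\ref{thm:K}.
\end{proof}

\section{Realising the obstruction by manifolds}\label{sec:surgery}

This section proves Theorem~\ref{thm:main}. We use two standard facts. All normal maps have degree one and restrict to a homeomorphism on the boundary.
\begin{enumerate}
\item[(S1)] The surgery obstructions of normal maps to a given $4$-manifold with fundamental group $\pi$ form the subgroup $I(\pi)$. It is the image of the assembly map on $H_4(B\pi;\LL\langle1\rangle)=H_0(\pi;\Z)\oplus H_2(\pi;\F)$. See~\cite{KT,Ran92,TW}.
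\item[(S2)] If a normal map to a $4$-dimensional Poincar\'e pair $(X,Y)$ has zero obstruction in $L_4^h(\Lambda)$, then $X\#l(S^2\times S^2)$ is homotopy equivalent rel.~$Y$ to a manifold for some $l\ge0$. If $\pi$ is good, one can take $l=0$. See~\cite{CS,KT} and~\cite[Chapter~11]{FQ}.
\end{enumerate}
Since the orientation character is trivial, a quadratic form over $\Lambda$ is determined by its underlying hermitian form.

\subsection{The homomorphism $\sigma_\pi$}

Let $X$ be a $4$-manifold with ribbon boundary $Y$, intersection form $\lambda$ on $A=\pi_2(X)$, and $2$-type $c\colon X\to B$. A \emph{null system} in $X$ is a list $\gamma=(a_1,b_1,\dots,a_k,b_k)$ of elements of $A$, on each of which $w_2$ vanishes, such that $[\gamma]:=\sum_i[a_i,b_i]$ lies in $K(\pi)$.

\begin{construction}
Put $M=X\#k(S^2\times S^2)$. Then $\pi_2(M)=A\oplus\Lambda^{2k}$, where $\Lambda^{2k}$ carries the hyperbolic form $H$ with standard basis $u_i,v_i$. Regard $\gamma$ as the map $\Lambda^{2k}\to A$ with $u_i\mapsto a_i$ and $v_i\mapsto b_i$. Form $X_\gamma$ by attaching $3$-cells to $M$ along the classes $u_i-a_i$ and $v_i-b_i$. Let $g\colon M\to X_\gamma$ be the inclusion, put $[X_\gamma]=g_*[M]$, and set
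\[\Theta_\gamma(x,y)=H(x,y)+\lambda(\gamma x,\gamma y)\qquad\text{for }x,y\in\Lambda^{2k}.\]
\end{construction}

\begin{lemma}\label{lem:Xgamma}
The pair $(X_\gamma,Y)$ is Poincar\'e, and there is a $3$-connected map $c_\gamma\colon X_\gamma\to B$ extending $c|_Y$ with $\xi(c_\gamma,c)=[\gamma]$. The map $g$ is a normal map with surgery obstruction $[\Theta_\gamma]$.
\end{lemma}
\begin{proof}
As $\pi_3(B)=0$, each pair $(a_i,b_i)$ extends to a map $S^2\times S^2\to B$, which represents $[a_i,b_i]$. Pinching $M$ onto a wedge gives a map $M\to B$ that is $(\id,\gamma)$ on $\pi_2$. It extends to a $3$-connected map $c_\gamma$, and $(c_\gamma)_*[X_\gamma]-c_*[X]$ is the image of $[\gamma]$ in $H_4(B,Y)$.

The attaching classes project to a basis of $\Lambda^{2k}$. So $g$ induces isomorphisms on absolute and relative homology and cohomology outside degree two, and $X_\gamma$ inherits duality from $M$ in those degrees. In degree two, the duality map is identified with
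\[-\cap(c_\gamma)_*[X_\gamma]\colon H^2(B;\Lambda)\to H_2(B,Y;\Lambda).\]
By Lemma~\ref{lem:H4} this equals $-\cap c_*[X]$, which is an isomorphism.

The stable normal bundle of $M$ extends over the $3$-cells, since $w_2$ vanishes on their attaching maps. The surgery kernel is $\{x-\gamma x\mid x\in\Lambda^{2k}\}$, and its form is $\Theta_\gamma$.
\end{proof}

Define $\gamma^\dagger\colon A\to\Lambda^{2k}$ by $H(x,\gamma^\dagger a)=\lambda(\gamma x,a)$. Then $\gamma\gamma^\dagger a$ is the cap product of $[\gamma]$ with the class in $H^2(B;\Lambda)$ dual to $a$. Therefore
\begin{equation}\label{eq:null}
\gamma\gamma^\dagger=0.
\end{equation}

\begin{lemma}\label{lem:additive}
Let $\gamma,\gamma'$ be null systems in $X$, with concatenation $\gamma\oplus\gamma'$. Then $\Theta_{\gamma\oplus\gamma'}\cong\Theta_\gamma\oplus\Theta_{\gamma'}$. If $[\gamma]=[\gamma']$, then $[\Theta_\gamma]-[\Theta_{\gamma'}]\in I(\pi)$.
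\end{lemma}
\begin{proof}
By~\eqref{eq:null}, the map $(x,x')\mapsto(x-\gamma^\dagger\gamma'x',x')$ is an isometry from $\Theta_\gamma\oplus\Theta_{\gamma'}$ to $\Theta_{\gamma\oplus\gamma'}$. If $[\gamma]=0$, then $X_\gamma\simeq X$ rel.~$Y$ by Lemma~\ref{lem:matching}, so $[\Theta_\gamma]\in I(\pi)$ by (S1). In general, let $\gamma''$ be obtained from $\gamma$ by negating the $a_i$, and apply this case to $\gamma\oplus\gamma''$ and $\gamma'\oplus\gamma''$.
\end{proof}

If $X$ is spin, then every element of $K(\pi)$ is the class of a null system, by Proposition~\ref{prop:whitehead}. So $\sigma_X([\gamma])=[\Theta_\gamma]$ defines a homomorphism $K(\pi)\to L_4^h(\Lambda)/I(\pi)$. This is formula~\eqref{eq:sigma}. Such an $X$ exists for each $\pi$: thicken a presentation complex, using even framings.

\begin{proposition}\label{prop:sigma}
The map $\sigma_\pi:=\sigma_X$ is independent of the spin manifold $X$ and natural in $\pi$. If $N$ is a matching for a homeomorphism between the boundaries of two manifolds, spin or not, then $\sigma_\pi(\tau(N))=0$.
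\end{proposition}
\begin{proof}
Let $X'$ and $X$ have ribbon boundary, and let $\varphi\colon\pi_1(X')\to\pi_1(X)=\pi$ be a homomorphism. Attach $2$-handles to $X'\natural X$ along curves representing $s^{-1}\varphi(s)$, for $s$ in a finite generating set. The result $X''$ has ribbon boundary and fundamental group $\pi$. Null systems in $X'$ and in $X$ give null systems in $X''$, whose classes and forms are induced by $\varphi$ and by the identity respectively. When $X'$ and $X$ are spin, Lemma~\ref{lem:additive} for $X''$ gives $\sigma_X\varphi_*=\varphi_*\sigma_{X'}$. This proves the first sentence.

Now let $N$ be a matching between manifolds $X_0$ and $X$ with common boundary $Y$, and let $B$ be the associated $2$-type. Form $X''$ using a spin $X'$ and $\varphi=\id$. After adding a collar, write $X''=X\cup_YW$, and put $X_0''=X_0\cup_YW$. Both manifolds map $3$-connectedly to $B\cup_YW$, and so to its $2$-type. These maps $c_0''$ and $c''$ satisfy $\xi(c_0'',c'')=\tau(N)$ in $K(\pi)$.

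Choose a null system $\gamma$ in $X'\subset X''$ with $[\gamma]=\tau(N)$. Then $\xi(c_0'',c''_\gamma)=0$, so $X''_\gamma$ is equivalent rel.~boundary to the manifold $X_0''$, by Lemma~\ref{lem:matching}. Hence $[\Theta_\gamma]\in I(\pi)$ by (S1).
\end{proof}

\subsection{Manifolds with only one compatible triple}

A nonzero obstruction rules out one matching. To rule out all of them, we use very positive intersection forms.

\begin{lemma}\label{lem:rigid}
For every finitely presented $\pi$ there is a spin $4$-manifold $X$ with fundamental group $\pi$ and ribbon boundary $Y$, such that $H_1(Y;\Lambda)^*=0$ and the only compatible triple $(F,G,\id_Y)$ from $X$ to itself is the identity.
\end{lemma}
\begin{proof}
Take a spin thickening of a presentation complex with $n$ relators, so that $A\subset C_2(\wt X)=\Lambda^n$. Write $\|a\|$ for the $\ell^2$-norm and $x_1$ for the coefficient of the identity in $x\in\Lambda$. The form $\lambda$ is induced by a chain map $C_*(X;\Lambda)\to C^{4-*}(X;\Lambda)$, and thus by a matrix over $\Lambda$. So $|\lambda(a,a)_1|$ is at most a constant times $\|a\|^2$. Increasing all framings by $2m$ adds $2m\|a\|^2$ to $\lambda(a,a)_1$. We can therefore arrange that
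\[\lambda(a,a)_1\ge9\|a\|^2\qquad\text{for all }a\in A.\]
Put $Q=H_2(X,Y;\Lambda)$. The natural map $j\colon A\to Q$ is then injective, with cokernel $H_1(Y;\Lambda)$. Since $Q\cong H^2(X;\Lambda)$ is the cokernel of the dual of the second differential, $\lambda^\partial$ identifies $Q^*$ with $A$. So $H_1(Y;\Lambda)^*$ is the radical of $\lambda$, which is zero.

Let $(F,G,\id_Y)$ be compatible, and let $q\in Q$ be the class of the cocore of a $2$-handle. Write $Gq=q+jb$ and put $a=F^{-1}b$. Then
\[\lambda^\partial(a,q)=\lambda^\partial(b,Gq)=\lambda^\partial(b,q)+\lambda(b,b).\]
Pairing with $q$ reads off a coordinate. The nonnegative integer $d=\lambda(b,b)_1=\lambda(a,a)_1$ thus satisfies $d\le\|a\|+\|b\|\le\frac23\sqrt d$. Hence $d=0$ and $b=0$. The cocores generate $Q$, so $G=\id$, and then $F=\id$ because $j$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
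By Proposition~\ref{prop:sigma}, the map $\sigma_\pi$ is well defined and natural, and every $\tau(N)$ lies in its kernel. With Theorem~\ref{thm:obs} this gives $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$.

Let $\xi\in\ker\sigma_\pi$. Take $X$ from Lemma~\ref{lem:rigid} and a null system $\gamma$ with $[\gamma]=\xi$. By (S1) there is a $2$-connected normal map $g'\colon M'\to M$ with obstruction $-[\Theta_\gamma]$. Stable oriented bundles over $M$ are determined by $w_2$, as $M$ has no cohomology above degree two. So the target bundle of $g'$ is isomorphic to the normal bundle of $M$, and $gg'\colon M'\to X_\gamma$ is a normal map. Its kernel form is the orthogonal sum of those of $g'$ and $g$, so its obstruction is zero.

Put $X_1=X\#l(S^2\times S^2)$. By (S2), for some $l$ the pair $(X_1)_\gamma\simeq X_\gamma\#l(S^2\times S^2)$ is equivalent rel.~$Y$ to a manifold $X_0$. Lemmas~\ref{lem:Xgamma} and~\ref{lem:matching} give a matching between $X_0$ and $X_1$ with $\tau=\xi$. Thus all of $\ker\sigma_\pi$ occurs. Since $H_1(Y;\Lambda)^*=0$, this also proves $(3)\Rightarrow(1)$.

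If $\pi$ is good, take $l=0$. Lemma~\ref{lem:rigid} implies that there is only one compatible triple from $X_0$ to $X_1$ over $\id_Y$, and its obstruction is $\xi$. If $\xi\ne0$, then $\id_Y$ does not extend to any homotopy equivalence. This proves $(4)\Rightarrow(1)$.
\end{proof}

\begin{remark}\label{rem:PD}
The pairs $X_\gamma$ and $X$ realise every element of $K(\pi)$ with no surgery. Hence, for any $\pi$, the versions of (2), (3) and (4) for Poincar\'e pairs are each equivalent to $K(\pi)=0$.
\end{remark}

\section{Comparison with the assembly map}\label{sec:assembly}

This section proves Theorem~\ref{thm:kappa}. Naturality determines $\sigma\circ\iota$ up to a constant, and the group $\Z^6$ determines the constant.

Let $\LL$ be the $4$-periodic quadratic $L$-spectrum of $\Z$. By Taylor and Williams~\cite{TW}, its localisation at two splits into Eilenberg--MacLane spectra. So there is a natural decomposition
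\[H_4(Z;\LL)_{(2)}\cong H_0(Z;\Z_{(2)})\oplus H_2(Z;\F)\oplus H_4(Z;\Z_{(2)})\oplus H_6(Z;\F)\oplus\cdots.\]
For $Z=B\pi$, the first two summands assemble onto $I(\pi)_{(2)}$. Assembly on the fourth summand defines $\kappa$; here we use that localising at two does not change the $2$-primary torsion of an abelian group. In the notation of~\cite{HMTW}, $\kappa$ is $\kappa_6^h$ taken modulo $I(\pi)$.

\subsection{Reduction to one group}

\begin{proposition}\label{prop:constant}
There is an $\eta\in\F$ such that $\sigma_\pi\circ\iota=\eta\kappa$ for all finitely presented $\pi$.
\end{proposition}
\begin{proof}
For a finite connected simplicial complex $Z$, Leary~\cite[Theorem~A]{Lea} constructs a finite locally CAT(0) complex $T_Z$ and a homology equivalence $T_Z\to Z$, naturally for inclusions. By Bartels and L\"uck~\cite{BL}, the Whitehead and lower $K$-groups of $\pi_1(T_Z)$ vanish and its $L$-theory assembly map is an isomorphism. So $\sigma\circ\iota$ for this group gives a map
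\[\theta\colon H_6(Z;\F)\to H_4(Z;\Z_{(2)})\oplus H_6(Z;\F)\oplus H_8(Z;\Z_{(2)})\oplus\cdots\]
that is natural for inclusions. Using simplicial mapping cylinders and then colimits, $\theta$ becomes a natural transformation on all connected CW complexes.

The components in degrees above six vanish, since every class comes from the $6$-skeleton. Elements of $H_4(Z;\Z_{(2)})$ are detected by maps to $K(\Q/\Z_{(2)},4)$, and
\[H_6(K(\Q/\Z_{(2)},4);\F)\cong H_6(K(\Z,5);\F)=0.\]
So the degree four component vanishes. Testing against $K(\F,6)$ shows that the degree six component is multiplication by a constant $\eta$.

Every class in $H_6(\pi;\F)$ comes from a finite complex $Z\to B\pi$. Naturality of $\sigma$, $\iota$ and $\kappa$ for $\pi_1(T_Z)\to\pi$ completes the proof.
\end{proof}

\subsection{The group $\Z^6$}

In this subsection $\pi$ is finitely generated free abelian. We construct a characteristic class of $5$-dimensional symmetric Poincar\'e complexes, suggested by Weiss's visible $L$-theory~\cite{Wei}. The groups $Q^n$ and $L^n$ are those of Ranicki~\cite{Ran80}, defined using complexes in nonnegative degrees.

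A degreewise free simplicial $\Lambda$-module $D$ has \emph{dimension $n$} if its chain complex is equivalent to a finitely generated free complex in degrees $0,\dots,n$. If $V$ is a free $\Lambda$-module, then so are $V\otimes V$ and $\Gamma V$. The complex
\[(V\otimes V)_\pi\xrightarrow{1-T}(V\otimes V)_\pi\xrightarrow{1+T}(V\otimes V)_\pi\xrightarrow{1-T}\cdots\]
has cohomology $(\Gamma V)_\pi$ in degree zero, $V_\pi/2$ in positive even degrees, and none in odd degrees. Apply this degreewise and use the equivariant shuffle map. For $D$ of dimension $n$ we obtain
\[\HH_m(\Gamma D)\cong Q^m(D)\qquad\text{for }m\ge n-1.\]
So $n$-dimensional symmetric structures are classes in $\HH_n(\Gamma D)$, and likewise for pairs by the five lemma. For a space $Z$ over $B\pi$, write $C(Z)$ for the singular simplicial module of the induced cover. The symmetric construction is induced by $\Delta\colon C(Z)\to\Gamma C(Z)$, which sends a simplex $x$ to $x\otimes x$.

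An element $\eps\in H^0(D_\pi;\F)$ is an invariant simplicial map $D\to\F$. Put $D^\eps=\ker(\eps\colon D/2\to\F)$ and define a homomorphism
\[\psi_\eps\colon\Gamma D\to D^\eps,\qquad x\otimes x\mapsto x+\eps(x)x.\]
As a map to $D/2$, it is the sum of $\psi_0$ and $\eps\otimes1$.

\begin{construction}
Let $(D,\phi)$ be a $5$-dimensional symmetric Poincar\'e complex. By duality, $\eps\mapsto(\eps\otimes1)\phi$ is an isomorphism $H^0(D_\pi;\F)\to\HH_5(D/2)$. So there is a unique $\eps$ for which $\psi_\eps\phi$ vanishes in $\HH_5(D/2)$. If $\eps=0$, put $\omega(D,\phi)=0$. Otherwise there is an exact sequence
\[0=\HH_6(D/2)\to H_6(\pi;\F)\to\HH_5(D^\eps)\to\HH_5(D/2),\]
and we let $\omega(D,\phi)\in H_6(\pi;\F)$ be the preimage of $\psi_\eps\phi$.
\end{construction}

\begin{lemma}\label{lem:omega}
If $\pi=\Z^6$, then $\omega(D,\phi)=0$ for every $(D,\phi)$.
\end{lemma}
\begin{proof}
By construction, $\omega$ is additive under direct sums and commutes with induction from subgroups. Suppose that $(D,\phi)$ bounds a Poincar\'e pair $(D\subset E,\Phi)$. Duality gives an $\eps$ on $E$ for which $\psi_\eps\Phi$ vanishes in $\HH_6((E/D)/2)$. Taking boundaries shows that $\eps|_D$ is the class used to define $\omega(D,\phi)$. If it is nonzero, then $E^\eps/D^\eps=(E/D)/2$, and so $\psi_\eps\phi=\partial\psi_\eps\Phi=0$ in $\HH_5(D^\eps)$. Hence $\omega$ is defined on $L^5(\Lambda)$.

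The splitting theorem of Milgram and Ranicki~\cite{MR} gives $L^5(\Z[\Z^6])\cong\bigoplus_{i=0}^6\binom6iL^{5-i}(\Z)$, where the summands are given by products with coordinate tori. Since $L^{-1}(\Z)=0$, this group is generated by elements induced from subgroups of rank at most five. These subgroups have $H_6=0$.
\end{proof}

\begin{proposition}\label{prop:Z6}
If $\pi=\Z^6$, then $\tau(N)=0$ for every matching $N$ between manifolds $X_0,X_1$ with common ribbon boundary $Y$.
\end{proposition}
\begin{proof}
Let $B\supset U$ be the $2$-type associated to $N$. Attach free cells to $C(B)$ to kill its homology above degree two. This gives an augmented simplicial module $R\supset C(B)$ of dimension two, and both maps $C(X_i)\to R$ are equivalences.

\emph{Step 1: an algebraic nullbordism.} The group $\HH_4(\Gamma R)=Q^4(R)$ injects into $\HH_4(R\otimes R)$, as $R$ has dimension two. The image of $\Delta[U]$ there is zero, because $\tau(N)\in K(\pi)$. Choose a fundamental cycle $u$ of $U$ and a chain $\Phi$ in $(\Gamma R)_\pi$ with boundary $\Delta u$. The pair $(C(U)\subset R,\Phi)$ is Poincar\'e. Indeed, the connecting map $H_*(R,C(U))\to H_{*-1}(U,X_0;\Lambda)$ is an isomorphism, and its composite with the duality map of the pair is, up to sign, the duality map of $(X_1,Y)$.

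\emph{Step 2: a closed complex.} By Step 1, $U$ has signature zero. By Lemma~\ref{lem:H4}, it represents zero in $H_4(\pi)$. These two invariants and the Kirby--Siebenmann invariant detect $\Omega_4^{\mathrm{STOP}}(B\pi)$. So either $U$ or $U\sqcup{*\CP^2}\sqcup-\CP^2$ bounds over $B\pi$, where $*\CP^2$ is the Chern manifold. In the second case, join the two extra components by the mapping cylinder of a homotopy equivalence. In both cases we obtain a $5$-dimensional Poincar\'e pair $(W,U)$ over $B\pi$. Choose a fundamental chain $w$ with boundary $u$. Gluing gives a symmetric Poincar\'e complex
\[D=C(W)\oplus_{C(U)}R,\qquad\phi=\Delta w-\Phi.\]
Let $\eps$ be the augmentation. Then $\psi_\eps\Delta=0$, so $\psi_\eps\phi$ vanishes in $\HH_5((D/R)/2)$. It therefore vanishes in $\HH_5(D/2)$, since $\HH_5(R/2)=0$. Lemma~\ref{lem:omega} now gives $\psi_\eps\phi=0$ in $\HH_5(D^\eps)$.

\emph{Step 3: lifting the symmetric structure.} The maps $\psi_\eps$ for $D$ and $R$ are onto; call their kernels $\Pi D$ and $\Pi R$. By Step 2, $\phi$ lifts to a class $\phi'\in\HH_5(\Pi D)$. The map
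\[\HH_5(\Pi D/\Pi R)\to\HH_5(\Gamma D/\Gamma R)\]
is injective, because $\HH_6(D^\eps/R^\eps)=H_6(W,U;\F)=0$. So $\Delta w$ and $\phi'$ agree in $\HH_5(\Pi D/\Pi R)$. Taking boundaries gives $\Delta[U]=0$ in $\HH_4(\Pi R)$.

\emph{Step 4: conclusion.} Let $\ol R$ be the kernel of the integral augmentation $\eps$. Splitting $R=\ol R\oplus\Z$ in each degree shows that
\[0\to\Sym^2\ol R\xrightarrow{\text{norm}}\Pi R\xrightarrow{\eps\otimes1}R\to0\]
is exact. By Lemma~\ref{lem:derived}, the homology of $\Pi R$ is that of $R$ together with $\Gamma(A_1)\subset H_4(R\otimes R)$ in degree four. The composite $(\eps\otimes1)\Delta$ is the inclusion $C(B)\to R$, and on $H_4(\wt B)$ the map $\Delta$ is the reduced diagonal. Since $H_3(\wt B)=0$, the map $\Delta\colon C(B)\to\Pi R$ is an isomorphism on homology through degree four, and it is onto in degree five. Hence $H_4(B)\cong\HH_4(\Pi R)$, and Step 3 gives $\tau(N)=0$.
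\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
For $\pi=\Z^6$, Theorem~\ref{thm:K} shows that $\iota$ is an isomorphism between groups of order two. By Proposition~\ref{prop:Z6} and Theorem~\ref{thm:main}, the map $\sigma_\pi$ is injective. So $\eta=1$ in Proposition~\ref{prop:constant}. The second assertion holds because $\iota$ is an isomorphism when there are no involutions.
\end{proof}

\section{Groups with and without the extension property}\label{sec:groups}

This section applies the preceding results to particular groups.

\subsection{Groups for which $K(\pi)$ vanishes}

\begin{proposition}\label{prop:examples}
The group $K(\pi)$ vanishes in each of the following cases:
\begin{enumerate}
\item $\pi$ has no involutions and $H_6(\pi;\F)=0$, for example if $\pi$ has cohomological dimension at most five;
\item $\pi=\pi'*\pi''$ and $K(\pi')=K(\pi'')=0$;
\item $\pi$ is the fundamental group of a closed oriented $3$-manifold.
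\end{enumerate}
\end{proposition}
\begin{proof}
The first case is immediate from Theorem~\ref{thm:K}. In a free product, the conjugacy classes of involutions and their centralisers are those of the factors. So $m_1$ and $m_2$ are direct sums, which proves (2). A group as in (3) is a free product of groups of cohomological dimension at most three and finite groups with $4$-periodic cohomology. For the latter, $\Gamma(A)_\pi$ is torsion-free by~\cite{HK}; see~\cite[Proposition~12.1]{CK}.
\end{proof}

\subsection{Abelian groups}

By naturality of $\sigma$, the extension property passes to retracts. By Theorem~\ref{thm:K}, the finite groups $K(\Z^n\times P)$ and $K(\Z^n\times P\times O)$ have the same order. So the inclusion and the projection induce inverse isomorphisms between them, and we may assume $O=1$.

Write $P$ as a product of $r$ nontrivial cyclic groups, with involutions $t_1,\dots,t_r$. Let $\delta_i=1$ if the $i$-th factor has order two, and $\delta_i=0$ otherwise. Through degree seven, the Pontryagin ring $H_*(\pi;\F)$ is the exterior algebra on classes $w_1,\dots,w_n$ of degree one and classes $x_i,y_i,z_i$ of degrees $1,2,4$, for $1\le i\le r$. In this range, the total classes $e(t)=\sum_je_j(t)$ satisfy
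\[e(tt')=e(t)e(t'),\qquad e(t_i)=(1+\delta_ix_i)(1+y_i)(1+z_i).\]
For nonempty $S\subset\{1,\dots,r\}$, let $f_S$ be the degree four part of $\prod_{i\in S}(e(t_i)-1)$. Then $e_4(\prod_{i\in S}t_i)=\sum_{\emptyset\ne S'\subset S}f_{S'}$. After a triangular change of coordinates, $m_j$ therefore becomes $(a_S)\mapsto\sum_Sa_Sf_S$, with $a_S\in H_j(\pi;\F)$. Explicitly,
\begin{align*}
f_i&=z_i,\qquad f_{ij}=y_iy_j+\delta_i\delta_jx_ix_j(y_i+y_j),\\
f_{123}&=\delta_2\delta_3x_2x_3y_1+\delta_1\delta_3x_1x_3y_2+\delta_1\delta_2x_1x_2y_3,\qquad f_{1234}=\delta_1\delta_2\delta_3\delta_4x_1x_2x_3x_4.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
\emph{The groups on the list.} If $P=1$, then the assembly map is an isomorphism, so $\kappa$ is injective and Theorem~\ref{thm:kappa} applies. In the remaining cases we show that $K(\pi)=0$. Write $m_j^P$ for the maps associated to $P$.

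If $P$ is nontrivial and cyclic, then $m_0^P,m_1^P,m_2^P$ are isomorphisms. Suppose that $r=2$ or $P=(\Z/2)^3$. A monomial of degree five in $H_*(P;\F)$ that involves no $z_i$ has the form $x_ky_iy_j$ or, when $r=3$, the form $x_1x_2x_3y_k$. The second kind equals $x_kf_{123}$, and the first is $x_kf_{ij}$ modulo the second. So $m_1^P$ is onto. Its source and target both have dimension $6$ if $r=2$, and $21$ if $r=3$. Hence $m_1^P$ is bijective, which also forces $m_0^P$ to be injective. Every monomial of degree six is a multiple of some $z_i$ or of a monomial of degree five, except for $y_1y_2y_3$. This one is $y_3f_{12}$ modulo the others, so $m_2^P$ is onto.

For $n\le2$, the K\"unneth theorem gives
\[m_1=m_1^P\oplus(m_0^P)^{n},\qquad m_2=m_2^P\oplus(m_1^P)^{n}\oplus(m_0^P)^{\binom n2}.\]
In the listed cases $m_1$ is thus injective and $m_2$ is surjective, so $K(\pi)=0$.

\emph{The other groups.} Each of them has a direct factor of one of the following types:
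\begin{enumerate}
\item[(a)] $\Z^3\times P$ with $r=1$, or $\Z^2\times P$ with $r=2$;
\item[(b)] $P$ with $r=3$ and $\delta_1=0$, or $P=(\Z/2)^4$.
\end{enumerate}
It suffices to show that $\sigma$ is not injective for these.

In case (a), let $z=w_1w_2w_3x_1y_1$ or $z=w_1w_2x_1x_2y_1$ respectively. This class is not in the ideal generated by the $f_S$, so $\iota(z)\ne0$. It is the image of $[T^4]\times e_2$ under a homomorphism $\Z^4\times\Z/2\to\pi$. Assembly commutes with products with circles~\cite{Ran92}. So $\kappa(z)$ is the image of the product of $T^4$ with a $2$-torsion element of $L_0^h(\Z[\Z/2])$. The latter group is $\Z^2$~\cite{Wal}. Therefore $\sigma_\pi(\iota(z))=\kappa(z)=0$.

In case (b), we have $x_2f_{123}=x_3f_{123}=0$ or $x_if_{1234}=0$ for all $i$ respectively. So $\ker m_1$, and hence $K(P)$, has at least four elements. We show that the image of $\sigma_P$ has at most two.

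Let $J(P)$ be the kernel of the multisignature on the weakly simple Wall group $L_4'(\Z[P])$. Wall~\cite[\S3.3]{Wal} showed that, for an abelian $2$-group of rank $r$ with $s$ cyclic factors of order two,
\begin{equation}\label{eq:wall}
\log_2|J(P)|=2^r-1-r-\tbinom s2.
\end{equation}
For a null system $\gamma$ we have $\Theta_\gamma(x,y)=H(x,(1+\gamma^\dagger\gamma)y)$, and $(\gamma^\dagger\gamma)^2=0$ by~\eqref{eq:null}. So $1+q\gamma^\dagger\gamma$ has determinant one for all $q\in[0,1]$. It follows that $\Theta_\gamma$ is weakly simple and has zero multisignature. The image of $\sigma_P$ thus lies in the image of $J(P)$.

Let $p_i$ be the endomorphism of $P$ that kills the $i$-th factor, and consider the idempotent $E=\prod_i(1-(p_i)_*)$. For $S\subset\{1,\dots,r\}$, let $P_S$ be the product of the corresponding factors. We showed above that $K(P_S)=0$ for every proper subset $S$. So $E$ is the identity on $K(P)$, and by naturality the image of $\sigma_P$ lies in the image of $EJ(P)$. Inclusion--exclusion and~\eqref{eq:wall} give
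\[\log_2|EJ(P)|=\sum_S(-1)^{r-|S|}\log_2|J(P_S)|=\sum_S(-1)^{r-|S|}2^{|S|}=1.\]
The other terms of~\eqref{eq:wall} cancel because $r\ge3$. Hence $\sigma_P$ is not injective.

Finally, abelian groups are good~\cite{FQ}. The last sentence of the theorem therefore follows from condition (4) of Theorem~\ref{thm:main}.
\end{proof}

\section{Arbitrary boundaries}\label{sec:arcs}

This short section reduces the general extension problem to the case of ribbon boundary.

\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
By Theorems~\ref{thm:obs} and~\ref{thm:main}, it suffices to show that $h$ extends to a homotopy equivalence if and only if some $h_\beta$ does. Note that if $h_\beta$ extends, then the exterior of $\beta$ has ribbon boundary and $h_\beta$ is admissible. In that case, gluing the tubular neighbourhoods back in gives an extension of $h$.

Conversely, let $f$ be a homotopy equivalence extending $h$. Make it a product near the boundary and transverse to $\alpha$~\cite[Chapter~9]{FQ}. The preimage of each arc $\alpha_i$ consists of one arc $\beta_i$ and some circles. We remove the circles by the usual handle exchange.

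Since $f$ is onto on $\pi_1$, a circle can be joined to $\beta_i$ by an embedded path whose image is homotopic rel.~endpoints into $\alpha_i$. The arcs have codimension three. So the interior of the path can be chosen to miss $f^{-1}(\alpha)$, and the interior of the homotopy to miss $\alpha$. Without changing $f^{-1}(\alpha)$, we may then assume that $f$ takes a ball neighbourhood of the path into the tubular neighbourhood of $\alpha_i$. That neighbourhood is contractible. The Pontryagin--Thom construction therefore gives a homotopy of $f$, supported in the ball, that replaces the circle and $\beta_i$ by their band sum.

After finitely many steps, $f^{-1}(\alpha_i)=\beta_i$ for every $i$. A further homotopy makes $f$ a homeomorphism on tubular neighbourhoods which takes exterior to exterior. Give $\beta$ the pulled back framing. The map of exteriors extends $h_\beta$. It is an isomorphism on $\pi_1$ by general position, and on $\Lambda$-homology by the Mayer--Vietoris sequence. Hence it is a homotopy equivalence.
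\end{proof}

\end{document}
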